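\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\bm{T}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\spin}{spin}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\Maya}{Maya}

\title{Colored Paths and the Entropy of Ribbon Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center} \it
A ribbon $k$ cells long can lie \\
In $k$ ways, or so says the eye. \\
But tiles of one hue \\
Must stay in their queue, \\
Which brings in an $e$ over $\pi$.
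\end{center}

\begin{abstract}
We show that the entropy per tile of $k$-ribbon tilings of large rectangles is $\log(ek/\pi)+o(1)$ as $k\to\infty$, and that the same is true of the largest entropy per tile of any region. These quantities were known to lie between $\log(k/e)$ and $\log k$. Our upper bound holds for every finite region and every $k\geq 2$, and it is sharp for dominoes. We also find the asymptotic free energy when tilings are weighted by spin. The lower bound uses the Littlewood quotient description of ribbon tableaux that Gitlin and Keating also use for supersymmetric LLT polynomials.
\end{abstract}

\section{Introduction}

A $k$-ribbon is a path of $k$ cells in the square grid that takes only East and South steps. Tilings by $3$-ribbons appear in the work of Conway and Lagarias \cite{CL}, and the general theory was started by Pak \cite{Pak}. Sheffield \cite{Sheffield} encoded the ribbon tilings of a simply connected region by acyclic orientations, and proved that they are connected by local moves. For $k=2$ the tiles are dominoes, and the tilings of a rectangle were counted by Kasteleyn \cite{Kasteleyn} and by Temperley and Fisher \cite{TF}. For $k\geq 3$, exact counts are available only for special regions, such as the $k\times 2k$ rectangle \cite{AJ} and certain stairs and generalized Aztec diamonds \cite{CK}.

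The basic enumerative question is how fast the number of tilings grows. The entropy per tile of a region is the natural logarithm of the number of its tilings, divided by the number of tiles in a tiling. Let $\mu_k$ be its limit over large rectangles, and let $\mu_k^*$ be its supremum over all finite regions. Then $\mu_2=2G/\pi$, where $G$ is Catalan's constant. Chen and Kargin \cite{CK} proved that $\mu_k$ exists and that $\log(k/e)\leq\mu_k\leq\log(ek)$. For odd $k$, their stairs give $\mu_k^*\geq\log\frac{k+1}{2}$. Blackburn, Chen, and Kargin \cite{BCK} then proved that $\mu_k^*\leq\log k$. (Both papers use binary logarithms.) To our knowledge these are the best bounds for general $k$. They show that the number of choices per tile has order $k$, and they leave the constant open.

In this paper we show that the constant is $e/\pi$. Our lower bound uses the Littlewood quotient map, as does the vertex model of Gitlin and Keating \cite{GK} for supersymmetric LLT polynomials, which builds on \cite{ABW,CGKM}. There the Littlewood quotient map turns a ribbon tableau into $k$ families of colored paths, with white rows for horizontal strips and purple rows for vertical strips. A tiling has no labels, so it is not a configuration of that model. We supply labels that increase strictly in each color, so that in that model every row could be both white and purple. The tilings of such a row are counted by a product, which can also be read from the supersymmetric LLT polynomial of the row (Remark \ref{rmk:super}), and the colors can be sampled independently. The Yang--Baxter equation is not needed for our estimates.

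The paper is arranged as follows. In Section \ref{sec:ribbon}, we review ribbons, spin, and the Littlewood quotient map. We write $Z_k(R;t)$ for the sum of $t^{\spin}$ over the $k$-ribbon tilings of a region $R$.

In Section \ref{sec:upper}, we cut a tiling along diagonals and bound the norm of a colored transfer matrix. This gives the following.

\begin{thm}\label{thm:upper}
Let $k\geq 2$ and $0<t\leq 1$. For every finite region $R$,
\[
Z_k(R;t)\leq\exp\Big(\frac{|R|}{k}\,c_k(t)\Big),
\qquad\text{where}\qquad
c_k(t)=-\int_0^1\log\big|1-te^{\ii\pi x/k}\big|\,dx .
\]
\end{thm}

\noindent At $t=1$ the constant is
\begin{equation}\label{eq:ck}
c_k:=c_k(1)=-\int_0^1\log\Big(2\sin\frac{\pi x}{2k}\Big)dx
=\log\frac{ek}{\pi}+\frac{\pi^2}{72k^2}+O(k^{-4}).
\end{equation}
Since $c_2=2G/\pi$, we get $\mu_2^*=\mu_2$. The difference $c_k-\log k$ decreases with $k$ and is negative at $k=2$, so Theorem \ref{thm:upper} improves on \cite{BCK} for every $k\geq 2$.

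In Section \ref{sec:thin}, we compare ribbon tilings with $k$-tuples of increasing tableaux. In Section \ref{sec:lower}, we apply the comparison to a random tableau and obtain our main result. Set $\varepsilon_k=\sqrt{\log(k+1)/k}$.

\begin{thm}\label{thm:main}
For every $k\geq 2$,
\[
\log\frac{ek}{\pi}-2\varepsilon_k-3\varepsilon_k^2\;\leq\;\mu_k\;\leq\;\mu_k^*\;\leq\;c_k .
\]
In particular, $e^{\mu_k}/k$ and $e^{\mu_k^*}/k$ both tend to $e/\pi$ as $k\to\infty$.
\end{thm}

\noindent The same argument handles the spin statistic. Let $\mu_k(t)$ be the limit of $\frac{k}{|R|}\log Z_k(R;t)$ over large rectangles.

\begin{thm}\label{thm:spin}
Fix $\theta\geq 0$, and define $\alpha\in(0,\frac12]$ by $\theta=\pi\cot(\pi\alpha)$. As $k\to\infty$,
\[
\mu_k(e^{-\theta/k})=\log\frac{ek\sin(\pi\alpha)}{\pi}-\theta\alpha+O(\varepsilon_k),
\]
where the implied constant depends only on $\theta$.
\end{thm}

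We do not determine $\mu_k$ exactly for any fixed $k\geq 3$. Apart from standard facts, the one outside result that our proofs use is the formula for the entropy of lozenge tilings, stated as Theorem \ref{thm:lozenge}.

\section{Ribbon tilings and the Littlewood quotient map}\label{sec:ribbon}

In this section we fix notation and explain how to build a tiling of a square from a linear order on the cells of its quotient. Throughout the paper, $k\geq 2$ and $0<t\leq 1$.

\subsection{Ribbons and spin}

We use French notation. The cell $u=(i,j)\in\Z^2$ lies in row $i$ and column $j$, and its \textbf{content} is $c(u)=j-i$. The cells of content $c$ form \textbf{diagonal} $c$. A \textbf{region} is a finite nonempty set of cells.

A \textbf{$k$-ribbon} is a sequence of $k$ cells in which each step is East, $(0,1)$, or South, $(-1,0)$. Both steps raise the content by one. The first cell is the \textbf{tail} and the last is the \textbf{head}. The \textbf{color} of a ribbon is the content of its head modulo $k$. The \textbf{spin} of a ribbon is its number of South steps, and the spin of a tiling is the sum of the spins of its ribbons. We set
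\[
Z_k(R;t)=\sum_{\tau}t^{\spin(\tau)},\qquad f_k(R;t)=\frac{k}{|R|}\log Z_k(R;t),
\]
where $\tau$ runs over the $k$-ribbon tilings of $R$. With $[n]=\{1,\ldots,n\}$, define
\[
\mu_k(t)=\sup_{K\geq 1}f_k([kK]^2;t).
\]
This is finite, since a tiling is determined by the set of adjacent pairs of cells that share a ribbon. The next lemma shows that it agrees with the definition in the introduction. For $t=1$ it is due to Chen and Kargin \cite{CK}.

\begin{lem}\label{lem:limit}
If $a,b\to\infty$ with $k\mid a$ or $k\mid b$, then $f_k([a]\times[b];t)\to\mu_k(t)$.
\end{lem}

\begin{proof}
For disjoint regions we have $Z_k(R\cup R';t)\geq Z_k(R;t)Z_k(R';t)$. A rectangle $R$ with a side divisible by $k$ can be tiled by straight ribbons, so $Z_k(R;t)\geq t^{|R|}$.

Fix $K$. Cut $[a]\times[b]$ into squares of side $kK$ and at most two rectangles, of total area $O(a+b)$, each with a side divisible by $k$. This shows that the lower limit is at least $f_k([kK]^2;t)$. Conversely, adding one strip of width less than $k$ enlarges $[a]\times[b]$ to a rectangle $R$ with both sides divisible by $k$, and $f_k([a]\times[b];t)\leq f_k(R;t)+o(1)$. Translates of $R$ tile a square, so $f_k(R;t)\leq\mu_k(t)$.
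\end{proof}

\subsection{The quotient of a square}

The \textbf{Maya diagram} of a partition $\lambda$ is the set of particles $\Maya(\lambda)=\{\lambda_i-i: i\geq 1\}$. We use the following standard facts; see \cite[Examples I.1.8 and I.3.11]{Macdonald} and \cite[Section 2]{GK}. Adding to $\lambda$ a $k$-ribbon whose head has content $h$ is the same as moving a particle from $h-k$ to a vacant position $h$. The spin of this ribbon is the number of particles strictly between $h-k$ and $h$.

Suppose that $\lambda$ is built from the empty partition by adding $k$-ribbons. Its \textbf{$k$-quotient} $(\lambda^{(0)},\ldots,\lambda^{(k-1)})$ is defined by
\[
\Maya(\lambda^{(a)})=\{d\in\Z : kd+a\in\Maya(\lambda)\}.
\]
Thus adding a cell of content $d$ to $\lambda^{(a)}$ adds to $\lambda$ a ribbon of color $a$ whose head has content $kd+a$. The square $[kK]^2$ has particles at $0,\ldots,kK-1$ and at all positions below $-kK$. Its quotient therefore consists of $k$ copies of $[K]^2$.

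Fix $K$, and let
\[
V=\{0,\ldots,k-1\}\times[K]^2,\qquad \hd(a,u)=k\,c(u)+a .
\]
A linear order $\prec$ on $V$ is \textbf{admissible} if, within each color $a$, it increases along the rows and columns of $[K]^2$. Adding the cells of the quotient in an admissible order produces a tiling $\tau(\prec)$ of $[kK]^2$. The element $v\in V$ contributes a ribbon whose head has content $\hd(v)$.

\begin{lem}\label{lem:order}
Let $\prec$ be admissible.
\begin{enumerate}
\item If $|\hd(v)-\hd(v')|<k$, then the tiling $\tau(\prec)$ determines whether $v\prec v'$.
\item Let $v=(a,u)$ and $d=c(u)$. Let $\nu^{(a')}$ be the partition formed by the cells of color $a'$ that precede $v$. Then the ribbon of $v$ has spin
\[
\#\{a'<a : d\in\Maya(\nu^{(a')})\}+\#\{a'>a : d-1\in\Maya(\nu^{(a')})\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Every intermediate shape is a Young diagram, so each diagonal is filled from South-West to North-East. Hence the $m$-th cell of color $a$ on diagonal $d$ corresponds to the $m$-th head on diagonal $kd+a$, and the tiling determines which ribbon belongs to which element of $V$. If $|\hd(v)-\hd(v')|<k$, the two ribbons meet a common diagonal, and the one added first lies further South-West on it. This proves (1).

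The positions strictly between $k(d-1)+a$ and $kd+a$ are $kd+a'$ for $a'<a$ and $k(d-1)+a'$ for $a'>a$. This proves (2).
\end{proof}

\section{A colored transfer matrix}\label{sec:upper}

This section proves Theorem \ref{thm:upper}. We cut the tiling into slices between consecutive diagonals, as is done for ribbon strips in \cite[Section 5]{GK}. Only one color can have heads or tails in a given slice. All other ribbons cross the slice as non-intersecting paths and carry their colors with them.

\subsection{Weighted paths}

Let $\Gamma$ be a finite subgraph of a path, with nonnegative edge weights. Let $B$ be its weighted biadjacency matrix, with rows and columns ordered along the path. A set $S$ of columns and a set $S'$ of rows have at most one perfect matching, and this matching preserves the order. Consequently, for $|S|=|S'|$,
\begin{equation}\label{eq:minor}
\det B[S',S]=
\begin{cases}
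\text{the weight of the matching of $S$ with $S'$} & \text{if there is one},\\
0 & \text{otherwise}.
\end{cases}
\end{equation}
Let $\Lambda^rB$ be the matrix of $r\times r$ minors of $B$. Its operator norm is the product of the $r$ largest singular values of $B$. The nonzero singular values of $B$ are the positive eigenvalues of the adjacency matrix of $\Gamma$. For $z>0$ we can therefore define
\begin{equation}\label{eq:F}
F_z(\Gamma)=\log\max_{r\geq 0}\,z^{-r}\|\Lambda^rB\|=\sum_{\sigma}\log^+\frac{\sigma}{z},
\end{equation}
where $\sigma$ runs over these positive eigenvalues and $\log^+=\max(\log,0)$. The last expression shows that $F_z$ is additive over connected components and does not depend on the choice of bipartition.

\begin{lem}\label{lem:path}
Let $\Gamma$ be a path with $m$ vertices whose edge weights alternate between $1$ and $t$. Then
\[
F_z(\Gamma)\leq\frac{m}{2\pi}\int_0^\pi\log^+\frac{|1+te^{\ii\varphi}|}{z}\,d\varphi .
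\]
\end{lem}

\begin{proof}
The case $m=1$ is trivial. Otherwise, place $2N$ copies of $\Gamma$ in a line, reversing every second copy. We can join consecutive copies by single edges to obtain a path $\Gamma_N$ whose weights still alternate. By \eqref{eq:minor}, the entries of $\Lambda^rB$ are nonnegative, and they do not decrease when these edges are added. The same is then true of the operator norm, so
\[
2N\,F_z(\Gamma)\leq F_z(\Gamma_N).
\]
One more edge closes $\Gamma_N$ into an alternating cycle with $2Nm$ vertices. The eigenvalues of this cycle are $\pm|1+te^{2\pi\ii j/(Nm)}|$ for $1\leq j\leq Nm$. The extra edge is a perturbation of rank two, and all eigenvalues lie in $[-2,2]$. By interlacing, it changes the sum in \eqref{eq:F} by an amount bounded independently of $N$. Dividing by $2N$ and letting $N\to\infty$ gives the lemma.
\end{proof}

\subsection{The upper bound}

Let $R$ be a region and let $R_c$ be its set of cells of content $c$. Let $\Gamma_c$ be the adjacency graph of $R_c\cup R_{c+1}$, with weight $1$ on East steps and weight $t$ on South steps. It is a subgraph of the zigzag path through diagonals $c$ and $c+1$, and its components are paths with alternating weights. Let $B_c$ be its biadjacency matrix, with columns indexed by $R_c$.

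A \textbf{state} on diagonal $c$ is a coloring $\omega:R_c\to\Z/k\Z$. Given states $\omega$ and $\omega'$ on diagonals $c$ and $c+1$, let $S\subseteq R_c$ and $S'\subseteq R_{c+1}$ be the sets of cells whose color is not $c \bmod k$. Define $M_c(\omega',\omega)$ to be the weight of the perfect matching of $S$ with $S'$ if this matching exists and preserves colors, and to be $0$ otherwise.

\begin{lem}\label{lem:transfer}
\leavevmode
\begin{enumerate}
\item Suppose that all contents of $R$ lie strictly between $c_-$ and $c_+$. Then $Z_k(R;t)$ is the single entry of the product $M_{c_+-1}\cdots M_{c_-+1}M_{c_-}$.
\item After its rows and columns are reordered, and up to zero rows and columns,
\[
M_c=\bigoplus_{r}\ \Lambda^rB_c\otimes I_{(k-1)^r},
\]
where $r=|S|=|S'|$ and $I_{(k-1)^r}$ is an identity matrix.
\end{enumerate}
\end{lem}

\begin{proof}
A tiling gives each cell the color of its ribbon. The cells of color $c\bmod k$ on diagonal $c$ are exactly the heads there, and those on diagonal $c+1$ are exactly the tails there. The steps of the ribbons match the remaining cells. Conversely, take a sequence of states with color-preserving matchings. A cell of color $a$ lies in a chain of matched cells which starts on a diagonal congruent to $a+1$ and stops at the next diagonal congruent to $a$. This chain is a $k$-ribbon of color $a$. The two constructions are inverse to each other and preserve weights, which proves (1).

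For (2), record $\omega$ as a pair $(S,w)$, where $w$ is the word of colors of $S$ read from South-West to North-East. Record $\omega'$ as $(S',w')$ in the same way. Both words use the same $k-1$ letters. Since matchings preserve the order, \eqref{eq:minor} gives $M_c(\omega',\omega)=\det B_c[S',S]$ if $w=w'$, and $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Fix $z>0$, and multiply the block of $M_c$ with index $r$ by $z^{-r}$. By Lemma \ref{lem:transfer}(2), the resulting matrix has norm $\exp F_z(\Gamma_c)$. Every tiling has $(k-1)|R|/k$ steps in total, so Lemma \ref{lem:transfer}(1) gives
\[
z^{-(k-1)|R|/k}\,Z_k(R;t)\leq\exp\sum_cF_z(\Gamma_c).
\]
Each cell is a vertex of two of the graphs $\Gamma_c$. Applying Lemma \ref{lem:path} to every component, we obtain
\[
\log Z_k(R;t)\leq\frac{(k-1)|R|}{k}\log z+\frac{|R|}{\pi}\int_0^\pi\log^+\frac{|1+te^{\ii\varphi}|}{z}\,d\varphi .
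\]
Let $\gamma=\pi(k-1)/k$ and take $z=|1+te^{\ii\gamma}|$. The function $|1+te^{\ii\varphi}|$ decreases on $[0,\pi]$, so the integrand is supported on $[0,\gamma]$ and the terms in $\log z$ cancel. Since $\int_0^\pi\log|1+te^{\ii\varphi}|\,d\varphi=0$ for $t\leq 1$, we conclude that
\[
\log Z_k(R;t)\leq\frac{|R|}{\pi}\int_0^{\gamma}\log|1+te^{\ii\varphi}|\,d\varphi
=-\frac{|R|}{\pi}\int_0^{\pi/k}\log|1-te^{\ii\varphi}|\,d\varphi
=\frac{|R|}{k}\,c_k(t). \qedhere
\]
\end{proof}

\begin{example}\label{ex:square}
Let $R=[k]^2$ and $t=1$. Every ribbon meets diagonal $0$, so between consecutive diagonals with $m$ and $m+1$ cells only the block $r=m$ contributes. There $\Lambda^mB_c$ is a vector of $m+1$ ones, with norm $\sqrt{m+1}$. Each $m\in[k-1]$ occurs twice, so $Z_k([k]^2;1)\leq k!$.
\end{example}

\section{Relating tilings to tuples of tableaux}\label{sec:thin}

In this section we bound $Z_k([kK]^2;t)$ from below in terms of a random tableau of a single color. We keep the notation $V$, $\hd$, and $\tau(\prec)$ of Section \ref{sec:ribbon}.

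\subsection{Thin rows}

An \textbf{increasing tableau} is a map $T:[K]^2\to\Z$ that increases strictly along rows and columns. It takes each value at most once on each diagonal.

\begin{definition}
A \textbf{labelling} is a $k$-tuple $\T=(T^{(0)},\ldots,T^{(k-1)})$ of increasing tableaux, regarded as a function on $V$. Its \textbf{weight} is
\[
W(\T)=\prod_{v\in V}(1+b_v),\qquad
b_v=\#\{v'\in V : \T(v')=\T(v),\ \hd(v)<\hd(v')<\hd(v)+k\}.
\]
A tiling is \textbf{compatible} with $\T$ if it equals $\tau(\prec)$ for some linear order $\prec$ along which $\T$ weakly increases.
\end{definition}

\noindent Every such order is admissible, because the tableaux increase strictly.

\begin{remark}\label{rmk:super}
The cells with a given label form a strip that is both horizontal and vertical in every color. We call it a \textbf{thin row}. In the model of \cite{GK}, consider a thin row with $m$ cells on a lattice with one white row of parameter $x$ and one purple row of parameter $y$, and write $\zeta$ for the LLT parameter. Each cell $v$ takes its horizontal step in one of the two rows, and moving this step from the purple row to the white row multiplies the weight by $\zeta^{b_v}x/y$. Up to a power of $\zeta$, the supersymmetric LLT polynomial is therefore $\mathcal{L}^S(x;y;\zeta)=\prod_v(\zeta^{b_v}x+y)$, in line with the factorization property of \cite{GK}. The thin row contributes to $W$ the factor
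\[
\lim_{\zeta\to1}\frac{\mathcal{L}^S(\zeta;-1;\zeta)}{(\zeta-1)^m}=\prod_v(1+b_v),
\]
a leading term at the cancellation point $y=-x$. The proofs below use only the product formula.
\end{remark}

\begin{lem}\label{lem:many}
At least $W(\T)$ tilings are compatible with a labelling $\T$.
\end{lem}

\begin{proof}
Fix a label. The elements of $V$ with this label have distinct values of $\hd$. We build a linear order on them by inserting them one at a time, in decreasing order of $\hd$. When $v$ is inserted, the $b_v$ elements counted by $b_v$ are already present. Choose how many of them are to precede $v$, and put $v$ in any position consistent with this choice. There are $1+b_v$ choices.

Do this for every label, and concatenate the resulting orders by increasing label. If two sequences of choices differ at $v$, then the two orders disagree on some pair $v,v'$ with $|\hd(v)-\hd(v')|<k$. By Lemma \ref{lem:order}(1), they give different tilings.
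\end{proof}

\noindent This insertion is the usual way to count acyclic orientations of a unit interval graph. The link between such orientations and ribbon tilings goes back to Sheffield \cite{Sheffield}; see also \cite{AJ}.

\begin{example}
Let $K=1$ and give all $k$ elements of $V$ the same label. Then $W=k!$, which matches Example \ref{ex:square}. Using only this square gives $\mu_k\geq\frac1k\log k!\geq\log(k/e)$, the lower bound of \cite{CK}.
\end{example}

\subsection{Forgetting the labels}

For each diagonal $d$ of $[K]^2$, fix a finite set $I_d\subset\Z$. We call a tableau or a labelling \textbf{confined} if all its values on diagonal $d$ lie in $I_d$, for every $d$.

\begin{lem}\label{lem:few}
A tiling is compatible with at most $(k+1)^{\sum_d|I_d|}$ confined labellings.
\end{lem}

\begin{proof}
Fix $d$. The elements $(a,u)\in V$ with $c(u)=d$ satisfy $kd\leq\hd(a,u)<kd+k$. By Lemma \ref{lem:order}(1), the tiling determines their order. A compatible labelling weakly increases in this order, so on these elements it is determined by the number of times that each label is used. Each label in $I_d$ is used at most $k$ times.
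\end{proof}

Let $\sigma(\T)$ be the largest spin of a tiling compatible with $\T$, and let $H$ denote Shannon entropy.

\begin{prop}\label{prop:compare}
Let $T$ be a random confined increasing tableau, and let $\T$ consist of $k$ independent copies of $T$. Then
\[
\log Z_k([kK]^2;t)\geq kH(T)+\sum_{v\in V}\E\log(1+b_v)+\E[\sigma(\T)]\log t-\log(k+1)\sum_d|I_d| .
\]
\end{prop}

\begin{proof}
Sum $t^{\spin(\tau)}$ over all pairs consisting of a confined labelling and a compatible tiling $\tau$. Since $t\leq1$, Lemmas \ref{lem:many} and \ref{lem:few} give
\[
(k+1)^{\sum_d|I_d|}\,Z_k([kK]^2;t)\geq\sum_{\bm{S}\text{ confined}}W(\bm{S})\,t^{\sigma(\bm{S})}
\geq\E\left[\frac{W(\T)\,t^{\sigma(\T)}}{\rho(\T)}\right],
\]
where $\rho$ is the probability mass function of $\T$. Take logarithms, apply Jensen's inequality, and use $-\E\log\rho(\T)=kH(T)$.
\end{proof}

\section{The lower bound}\label{sec:lower}

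We now choose the random tableau in Proposition \ref{prop:compare}. It will be a piece of a random stepped surface that stays within a bounded distance of a plane.

\subsection{A single color}

Fix positive integers $p$ and $q$, and set
\[
\ell=p+q+1,\qquad M=\ell+1 .
\]
Let $N_n$ be the number of arrays $P:\{0,\ldots,n\}^2\to\Z$ that weakly increase in both coordinates and equal $pi+qj$ on the boundary. These arrays are lozenge tilings of a region with asymptotically linear boundary heights. The three kinds of lozenge occur about $n^2$, $pn^2$, and $qn^2$ times. Let $L(x)=-\int_0^x\log|2\sin\varphi|\,d\varphi$ be the Lobachevsky function. The following is the case of linear boundary conditions in the variational principle for lozenge tilings.

\begin{thm}[Cohn--Kenyon--Propp \cite{CKP}; see also \cite{Kenyon}]\label{thm:lozenge}
\[
s(p,q):=\lim_{n\to\infty}\frac{\log N_n}{n^2}
=\frac{\ell}{\pi}\left(L\Big(\frac{\pi}{\ell}\Big)+L\Big(\frac{\pi p}{\ell}\Big)+L\Big(\frac{\pi q}{\ell}\Big)\right).
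\]
\end{thm}

\noindent Since $L(\pi-x)=-L(x)$, we have $L(\pi p/\ell)=-L(\pi(q+1)/\ell)$, and hence
\begin{equation}\label{eq:s}
s(p,q)=\int_0^1\log\frac{\sin(\pi(q+x)/\ell)}{\sin(\pi x/\ell)}\,dx .
\end{equation}

Fix $n$. We define a random weakly increasing array $P:\Z^2\to\Z$ as follows. If $n\mid i$ or $n\mid j$, set $P(i,j)=pi+qj$. These cells divide the plane into blocks, each of which can be filled in $N_n$ ways. Fill the blocks uniformly and independently. Let $U$ be uniform on $\{0,\ldots,nM-1\}$ and independent of $P$, and put
\[
T_0(i,j)=P(i,j)+i+j,\qquad T=T_0+U .
\]
Then $T$ increases strictly along rows and columns, and we always have
\begin{equation}\label{eq:flat}
|T(i,j)-(p+1)i-(q+1)j|\leq 2nM .
\end{equation}
For a cell $w$, let $w^+=w+(0,1)$ be its East neighbor.

\begin{lem}\label{lem:onecolor}
Let $d,y\in\Z$.
\begin{enumerate}
\item The probability that $T$ takes the value $y$ on diagonal $d$ is $1/M$.
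\item The probability that $T(w)\leq y\leq T(w^+)$ for some $w$ on diagonal $d$ is a number $\beta_d$ that does not depend on $y$. The sequence $(\beta_d)$ has period $n$ and mean $(q+2)/M$.
\item For $K\geq n$, the restriction of $T$ to $[K]^2$ has entropy at least $(\lfloor K/n\rfloor-1)^2\log N_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Translating $T_0$ by $(n,0)$ or by $(0,n)$ has the same effect on its law as adding $n(p+1)$ or $n(q+1)$, respectively. So translating by $(n,n)$ adds $nM$. Fix a cell $w$ and let $w_m=w+m(n,n)$. As $m$ runs over $\Z$ and $U$ runs over its values, $y-mnM-U$ runs over each integer once. Therefore
\begin{align*}
\sum_{m\in\Z}\PP\big(T(w_m)=y\big)&=\frac{1}{nM}\sum_{x\in\Z}\PP\big(T_0(w)=x\big)=\frac{1}{nM},\\
\sum_{m\in\Z}\PP\big(T(w_m)\leq y\leq T(w_m^+)\big)&=\frac{1+\E[T_0(w^+)-T_0(w)]}{nM}.
\end{align*}
In each line, the events belonging to different cells of a diagonal are disjoint, because $T(w)<T(w^+)<T(w+(1,1))$. Summing over the cells $w=(i,i+d)$ with $0\leq i<n$ proves (1), and shows that
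\[
\beta_d=\frac{1}{nM}\sum_{i=0}^{n-1}\big(1+\E[T_0(i,i+d+1)-T_0(i,i+d)]\big).
\]
This has period $n$ in $d$. Its sum over $0\leq d<n$ telescopes to $(n^2+n^2(q+1))/(nM)$, which proves (2).

For (3), condition on $U$, which cannot increase entropy. The square $[K]^2$ contains $(\lfloor K/n\rfloor-1)^2$ whole blocks, and their fillings are independent and uniform.
\end{proof}

\subsection{All colors}

\begin{prop}\label{prop:lower}
For all positive integers $p$ and $q$, with $M=p+q+2$,
\[
\mu_k(t)\geq s(p,q)+\log\frac{k}{M}+\frac{(k-1)(q+2)}{M}\log t-\frac{M\log(k+1)}{k}.
\]
\end{prop}

\begin{proof}
Let $T^{(0)},\ldots,T^{(k-1)}$ be independent copies of $T$, and let $\T$ consist of their restrictions to $[K]^2$. We estimate the terms of Proposition \ref{prop:compare} as $K\to\infty$. Implied constants may depend on $k,p,q,n$, and $t$.

By \eqref{eq:flat}, the restriction of $T$ is confined to fixed intervals $I_d$ with $|I_d|\leq M(K-|d|)+4nM$. Thus
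\begin{equation}\label{eq:range}
\sum_d|I_d|\leq MK^2+O(K).
\end{equation}

Call a cell $u=(i,j)$ \textbf{deep} if $4n+4\leq i,j\leq K-4n-3$. All but $O(K)$ cells of $[K]^2$ are deep. Let $u$ be deep and let $w\in\Z^2$ satisfy $|c(w)-c(u)|\leq1$. We claim that, for any colors $a$ and $a'$,
\begin{equation}\label{eq:deep}
\begin{aligned}
T^{(a')}(w)&<T^{(a)}(u) &&\text{if $w$ has a coordinate at most $1$},\\
T^{(a')}(w)&>T^{(a)}(u) &&\text{if $w$ has a coordinate at least $K$}.
\end{aligned}
\end{equation}
Indeed, write $w=u+(m,m+\delta)$ with $|\delta|\leq1$. Then $m\leq-4n-2$ in the first case and $m\geq4n+2$ in the second. The linear function in \eqref{eq:flat} changes by $mM+\delta(q+1)$ from $u$ to $w$. This has the sign of $m$ and exceeds $4nM$ in absolute value, so the claim follows.

Now fix $v=(a,u)$ with $u$ deep, and let $d=c(u)$. Condition on $T^{(a)}$, and let $y=T^{(a)}(u)$.

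We first treat the weight. The number $b_v$ counts the colors $a'>a$ that use the label $y$ on diagonal $d$ of the square, together with the colors $a'<a$ that use it on diagonal $d+1$. By \eqref{eq:deep}, the label $y$ cannot occur on these diagonals outside the square. So Lemma \ref{lem:onecolor}(1) shows that $b_v$ is binomial with parameters $k-1$ and $1/M$. It follows that
\[
\E\,\frac{1}{1+b_v}=\frac{M}{k}\Big(1-\big(1-\tfrac1M\big)^k\Big)\leq\frac Mk ,
\]
and Jensen's inequality gives $\E\log(1+b_v)\geq\log(k/M)$. For cells that are not deep we use $\log(1+b_v)\geq0$. Hence
\begin{equation}\label{eq:weight}
\sum_{v\in V}\E\log(1+b_v)\geq kK^2\log\frac kM-O(K).
\end{equation}

Next we treat the spin. Let $\prec$ be any order along which $\T$ weakly increases, and fix a color $a'\neq a$. Put $d'=d$ if $a'<a$, and $d'=d-1$ if $a'>a$. Let $\nu$ be the partition formed by the cells of color $a'$ that precede $v$. The cells of $\nu$ have labels at most $y$, and the other cells of the square have labels at least $y$.

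Suppose that $a'$ contributes to the spin of $v$ in Lemma \ref{lem:order}(2), so that $\nu_i-i=d'$ for some $i\geq1$. Then $i\leq K$, because $d'\geq-K$. If $\nu_i=0$, then the cell $(i,1)$ has content $d'+1$ and label at least $y$. If $\nu_i=K$, then the cell $(i,K)$ has content $d'$ and label at most $y$. Both cases contradict \eqref{eq:deep}. So $w=(i,\nu_i)$ is a cell of $\nu$ on diagonal $d'$ with
\[
T^{(a')}(w)\leq y\leq T^{(a')}(w^+).
\]
The existence of a cell $w$ on diagonal $d'$ satisfying these inequalities does not depend on $\prec$, and it has probability $\beta_{d'}$. Every ribbon has spin less than $k$, so the cells that are not deep contribute $O(K)$. The contents of the deep cells are equidistributed modulo $n$, up to $O(K)$ cells. Lemma \ref{lem:onecolor}(2) therefore gives
\begin{equation}\label{eq:spinbound}
\E[\sigma(\T)]\leq\binom k2\sum_{u\text{ deep}}\big(\beta_{c(u)}+\beta_{c(u)-1}\big)+O(K)
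=kK^2\,\frac{(k-1)(q+2)}{M}+O(K).
\end{equation}

Substitute Lemma \ref{lem:onecolor}(3), \eqref{eq:range}, \eqref{eq:weight}, and \eqref{eq:spinbound} into Proposition \ref{prop:compare}, recalling that $\log t\leq0$. Divide by the number of tiles $kK^2$ and let $K\to\infty$. We obtain the stated inequality with $n^{-2}\log N_n$ in place of $s(p,q)$. Finally, let $n\to\infty$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inequality $\mu_k\leq\mu_k^*$ is clear, and $\mu_k^*\leq c_k$ is Theorem \ref{thm:upper} at $t=1$.

For the lower bound, take $t=1$ and $p=q$, so that $\ell=2q+1$. Then
\[
\int_0^1\log\sin\frac{\pi(q+x)}{\ell}\,dx=\int_0^1\log\cos\frac{\pi(x-\frac12)}{\ell}\,dx=\int_0^1\log\cos\frac{\pi x}{2\ell}\,dx .
\]
By \eqref{eq:s} and the double angle formula,
\[
s(q,q)=-\int_0^1\log\Big(2\sin\frac{\pi x}{2\ell}\Big)dx\geq-\int_0^1\log\frac{\pi x}{\ell}\,dx=\log\frac{e\ell}{\pi}.
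\]
Since $\log(M/\ell)\leq1/\ell$, Proposition \ref{prop:lower} gives
\[
\mu_k\geq\log\frac{ek}{\pi}-\frac1\ell-(\ell+1)\varepsilon_k^2
\]
for every odd $\ell\geq3$. As $\varepsilon_k<1$, there is such an $\ell$ with $\varepsilon_k^{-1}\leq\ell<\varepsilon_k^{-1}+2$. For this choice, the last two terms together are at least $-2\varepsilon_k-3\varepsilon_k^2$. The final assertion of the theorem follows from \eqref{eq:ck}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spin}]
Let $t=e^{-\theta/k}$. Uniformly for $0<x\leq1$, we have
\[
|1-te^{\ii\pi x/k}|=\frac{\sqrt{\theta^2+\pi^2x^2}}{k}\,\big(1+O(1/k)\big).
\]
Integrating by parts and using $\theta=\pi\cot(\pi\alpha)$, we find
\[
\frac12\int_0^1\log(\theta^2+\pi^2x^2)\,dx=\log\frac{\pi}{\sin(\pi\alpha)}-1+\theta\alpha .
\]
So Theorem \ref{thm:upper} gives
\[
\mu_k(t)\leq c_k(t)=\log\frac{ek\sin(\pi\alpha)}{\pi}-\theta\alpha+O(1/k).
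\]

For the lower bound, take $\ell=\lceil\varepsilon_k^{-1}\rceil$, $q=\lfloor\alpha\ell\rfloor$, and $p=\ell-1-q$. These are positive for large $k$. By \eqref{eq:s},
\[
s(p,q)+\log\frac kM=\log\frac{ek\sin(\pi\alpha)}{\pi}+O(1/\ell).
\]
The third term in Proposition \ref{prop:lower} is $-\theta\alpha+O(1/\ell)+O(1/k)$, and the fourth is $O(\ell\varepsilon_k^2)$. All of these errors are $O(\varepsilon_k)$.
\end{proof}

\begin{remark}
As $\ell\to\infty$, a single color becomes a system of interlacing real points. This is the bead model of Boutillier \cite{Boutillier}, whose entropy was obtained as a limit of the lozenge entropy by Sun \cite{Sun}. That limit is the source of the expression $\log(e\sin(\pi\alpha)/\pi)$. Theorems \ref{thm:main} and \ref{thm:spin} say that, for large $k$, interleaving the colors adds $\log k+o(1)$ per tile to the entropy of one color.
\end{remark}

\begin{thebibliography}{99}

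\bibitem{ABW} A.~Aggarwal, A.~Borodin, and M.~Wheeler. Colored fermionic vertex models and symmetric functions. \emph{Comm. Amer. Math. Soc.} 3, 2023.

\bibitem{AJ} P.~Alexandersson and L.~Jordan. Enumeration of border-strip decompositions and Weil--Petersson volumes. \emph{J. Integer Seq.} 22, 2019.

\bibitem{BCK} S.~Blackburn, Y.~Chen, and V.~Kargin. An upper bound on the per-tile entropy of ribbon tilings. arXiv preprint, 2024.

\bibitem{Boutillier} C.~Boutillier. The bead model and limit behaviors of dimer models. \emph{Ann. Probab.} 37, 2009.

\bibitem{CK} Y.~Chen and V.~Kargin. On enumeration and entropy of ribbon tilings. \emph{Electron. J. Combin.} 30, 2023.

\bibitem{CKP} H.~Cohn, R.~Kenyon, and J.~Propp. A variational principle for domino tilings. \emph{J. Amer. Math. Soc.} 14, 2001.

\bibitem{CL} J.~H. Conway and J.~C. Lagarias. Tiling with polyominoes and combinatorial group theory. \emph{J. Combin. Theory Ser. A} 53, 1990.

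\bibitem{CGKM} S.~Corteel, A.~Gitlin, D.~Keating, and J.~Meza. A vertex model for LLT polynomials. \emph{Int. Math. Res. Not.}, 2022.

\bibitem{GK} A.~Gitlin and D.~Keating. A vertex model for supersymmetric LLT polynomials. arXiv preprint, 2021.

\bibitem{Kasteleyn} P.~W. Kasteleyn. The statistics of dimers on a lattice, I. \emph{Physica} 27, 1961.

\bibitem{Kenyon} R.~Kenyon. Lectures on dimers. In \emph{Statistical Mechanics}, IAS/Park City Math. Ser. 16. Amer. Math. Soc., 2009.

\bibitem{Macdonald} I.~G. Macdonald. \emph{Symmetric Functions and Hall Polynomials}, second edition. Oxford University Press, 1995.

\bibitem{Pak} I.~Pak. Ribbon tile invariants. \emph{Trans. Amer. Math. Soc.} 352, 2000.

\bibitem{Sheffield} S.~Sheffield. Ribbon tilings and multidimensional height functions. \emph{Trans. Amer. Math. Soc.} 354, 2002.

\bibitem{Sun} W.~Sun. Dimer model, bead and standard Young tableaux: finite cases and limit shapes. arXiv preprint, 2018.

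\bibitem{TF} H.~N.~V. Temperley and M.~E. Fisher. Dimer problem in statistical mechanics: an exact result. \emph{Philos. Mag.} 6, 1961.

\end{thebibliography}

\end{document}
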